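\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mthm}{Main Theorem}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Manifolds with several minimal face vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the face numbers of a triangulated manifold cannot always be minimized simultaneously.

(1) In every sufficiently large dimension there is a closed, simply connected manifold that has no strongly minimal triangulation. Its vertex-minimal triangulations have almost the square of the minimal number of facets, and its facet-minimal triangulations have an arbitrarily high power of the minimal number of vertices.

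(2) The number of minimal face vectors of a closed manifold can be arbitrarily large.

(3) If a cup product in a manifold is highly divisible, then every triangulation has many vertices or very many facets. We prove an inequality to this effect, valid for PL and non-PL triangulations alike.
\end{abstract}

\section{Introduction}

The size of a triangulated $d$-manifold $T$ is recorded by its \emph{face vector} $f(T)=(f_0,\dots,f_d)$, where $f_i$ counts the $i$-dimensional faces. Most of the literature on small triangulations minimizes the number $f_0$ of vertices; see the surveys \cite{Datta,Lutz}. For the complexity of a manifold, the number $f_d$ of facets is at least as natural. A triangulation is \emph{strongly minimal} if it minimizes all the numbers $f_i$ at once, among all triangulations of the same manifold; cf.\ K\"uhnel and Lutz \cite{KL}. This raises a basic question:
\begin{quote}
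\emph{Does every closed triangulable manifold have a strongly minimal triangulation?}
\end{quote}
Call a face vector of a manifold \emph{minimal} if it is minimal in the componentwise order. The question is then whether a manifold has only one minimal face vector.

For surfaces the answer is yes, since $f_1$ and $f_2$ are increasing functions of $f_0$. It is also yes for spheres, for the four $3$-manifolds whose face vectors were determined by Walkup \cite{Walkup}, and for the twenty further ones treated by Lutz, Sulanke and Swartz \cite{LSS}. The closest result in the opposite direction is also in \cite{LSS}: the manifold $\mathbb{RP}^3\#\mathbb{RP}^3$ has two minimal \emph{$g$-vectors}, namely $(g_1,g_2)=(10,36)$ and $(13,34)$. (A third one is given in \cite{GS}.) However, the corresponding face vectors $(15,86,142,71)$ and $(18,96,156,78)$ are comparable. Murai \cite[Problem 3.4]{Murai} asks a parallel question for $h''$-vectors of simplicial cell decompositions. To our knowledge, no closed manifold with two minimal face vectors was known.

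We answer the question in the negative, and with room to spare. Let $n^*(M)$ and $F^*(M)$ be the least number of vertices and the least number of facets in a triangulation of $M$.

\begin{mthm}[Theorem~\ref{thm:two}]
Let $\varepsilon>0$. For every sufficiently large $d$ there is a closed, simply connected PL $d$-manifold $M$ without a strongly minimal triangulation. Moreover,
\begin{enumerate}
\item[\rm(i)] every triangulation of $M$ with $n^*(M)$ vertices has at least $F^*(M)^{2-\varepsilon}$ facets, and
\item[\rm(ii)] every triangulation of $M$ with $F^*(M)$ facets has at least $n^*(M)^{1/\varepsilon}$ vertices.
\end{enumerate}
\end{mthm}

We do not determine $n^*(M)$ or $F^*(M)$. Instead we use a manifold that can be built in two very different ways. Its topology contains a huge integer $p=2^m$, which multiplies the Whitehead product of a $2$-sphere and a $k$-sphere. As this product is bilinear, the factor $p$ can be produced by $m$ doublings of either sphere. Doubling the $2$-sphere needs only cells of low dimension, and these are cheap in terms of facets. Doubling the $k$-sphere needs cells of high dimension, and many of these fit on few vertices. Longer Whitehead products offer more choices.

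\begin{mthm}[Theorem~\ref{thm:many}]
For every $r$ and every sufficiently large $d$, there is a closed, simply connected PL $d$-manifold with at least $r$ minimal face vectors.
\end{mthm}

It remains to exclude a triangulation that combines the advantages of two constructions. Betti numbers do not see $p$, so the lower bounds on face numbers that depend on them (see \cite{KN}) are of no help. We use the following inequality.

\begin{mthm}[Theorem~\ref{thm:cup}]
Let $k\ge3$ and $d\ge 2k+5$. Let $M$ be a closed orientable $d$-manifold whose integral cohomology groups in degrees $2$, $k$, $k+2$ are infinite cyclic, with generators $x,y,z$ such that $x\smile y=pz$ and $p\geq1$. If $M$ has a triangulation with $n$ vertices and $F$ facets, then
\[
\log p\ \le\ C_k\,(\log F)^{k+3}\left(\Big(\frac nd\Big)^{\rho}+\frac{F}{d^{\rho}}\right)\qquad\text{for all }1\le\rho\le k+2 .
\]
\end{mthm}

Several ingredients come from earlier work. The doubling telescope and the coloring that compresses it are from Newman's construction of small complexes with large torsion \cite{Newman}; Newman credits the telescope in dimension two to Speyer. Bounding topological invariants by Hadamard's inequality goes back to Kalai \cite{Kalai} and to Gabber and Soul\'e \cite{Soule}. Averages over induced subcomplexes are used for lower bounds by Bagchi and Datta \cite{BD}, and the sums of $h$-numbers of links in Section~\ref{sec:tradeoff} are those of Hersh and Novik \cite{HN}. For other lower bounds on the size of triangulations in terms of cup products, see \cite{AK}.

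Our examples need a large dimension, which we do not estimate. In particular, the question remains open for $3$-manifolds.

\subsubsection*{Conventions}
Complexes are finite and simplicial unless stated otherwise. A triangulation of $M$ is a complex homeomorphic to $M$. The triangulations we construct are PL, while our lower bounds hold for all triangulations. Hence the results are true whether or not non-PL triangulations are admitted. For a triangulated $d$-manifold we set
\[
\bar f_j=f_j\Big/\binom{d+1}{j+1}.
\]
The letter $C$ and the symbol $O(\cdot)$ refer to constants that may depend on the dimensions called $a$, $a_l$, $k$, $\kappa$ below, but never on $d$ or $m$.

\section{Regular neighborhoods with few faces}

Our manifolds are boundaries of regular neighborhoods. The first lemma lets us triangulate such a manifold by starting from any complex of the right homotopy type. It is a known fact on stable thickenings \cite{Wall}, and we recall the proof. For the PL topology used here, see \cite{RS}.

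\begin{lem}\label{lem:unique}
Let $\kappa\ge2$ and $d\ge2\kappa+1$. Let $K$ be a simply connected complex of dimension at most $\kappa$, PL embedded in $S^{d+1}$, with regular neighborhood $N$. Then $M^d(K):=\partial N$ is a closed, simply connected PL $d$-manifold, which up to PL homeomorphism depends only on $d$ and on the homotopy type of $K$. The map $\partial N\to N\simeq K$ induces isomorphisms in integral homology in degrees at most $\kappa$.
\end{lem}

\begin{proof}
We have $\partial N\simeq N\setminus K$, which is simply connected because $K$ has codimension at least three. Moreover, $H_i(N,\partial N)\cong H^{d+1-i}(K)=0$ for $i\le\kappa+1$.

Let $K'\subset S^{d+1}$ be a second such complex, homotopy equivalent to $K$. By general position, there is a PL embedding of $K'$ into the interior of $N$ that is a homotopy equivalence. Since $d+1\ge2\kappa+2$, any two PL embeddings of $K'$ in $S^{d+1}$ are ambient isotopic. So we may assume that a regular neighborhood $N'$ of $K'$ lies in the interior of $N$, and that $N'\subset N$ is a homotopy equivalence. The closure $U$ of $N\setminus N'$ is a deformation retract of $N\setminus K'$. Thus $U$ is simply connected, as are $\partial N$ and $\partial N'$. By excision, $H_*(U,\partial N')=H_*(N,N')=0$. The PL $h$-cobordism theorem shows that $U$ is a product.
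\end{proof}

Now suppose that $K$ is an \emph{induced} subcomplex of a PL $(d+1)$-sphere $S$. Let $A$ be the vertex set of $K$, and let $B$ be the set of the remaining vertices of $S$. Let $\varphi\colon S\to[0,1]$ be the simplicial map that sends $A$ to $0$ and $B$ to $1$. Then $\varphi^{-1}[0,\frac12]$ is a regular neighborhood of $K$. Its boundary $\varphi^{-1}(\frac12)$ is a polytopal complex, with cells $\sigma\times\tau$ for the faces $\sigma\cup\tau$ of $S$ with $\emptyset\ne\sigma\subset A$ and $\emptyset\ne\tau\subset B$.

We order $A$ and $B$ linearly and give each cell its staircase triangulation. The result is a PL triangulation $T(S,K)$ of $M^d(K)$. Its $j$-faces are the chains
\begin{equation}\label{eq:chain}
(\alpha_0,\beta_0)<(\alpha_1,\beta_1)<\dots<(\alpha_j,\beta_j)
\end{equation}
in the product order on $A\times B$ for which all the $\alpha_i$ and $\beta_i$ lie in one face of $S$. Note that
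\begin{equation}\label{eq:stair}
\text{a facet of $S$ with $i+1\geq 1$ vertices in $A$ contributes $\tbinom di\le d^{\,i}$ facets to $T(S,K)$.}
\end{equation}
We use two choices of $S$. In both lemmas, $K$, $\kappa$ and $d$ are as in Lemma~\ref{lem:unique}.

\begin{lem}\label{lem:bier}
If $K$ has at most $d+3$ vertices, then $M^d(K)$ has a PL triangulation with
\[
f_0\le(d+3)f_0(K),\qquad f_d\le(d+3)\sum_{i\geq 0} f_i(K)\,d^{\,i},\qquad
\bar f_j\le4\sum_{i=0}^{j}f_i(K)\,(2j)^i\quad\text{for }0\le j\le d/2,
\]
where $0^0=1$.
\end{lem}

\begin{proof}
Let $E$ be a set of $d+3$ elements that contains the vertices of $K$, and let $E'$ be a disjoint copy of $E$. The \emph{Bier sphere} of $K$ is
\[
S=\{\sigma\cup\tau' : \sigma\in K,\ \tau\subset E,\ E\setminus\tau\notin K,\ \sigma\cap\tau=\emptyset\}.
\]
It is a shellable, and hence PL, sphere of dimension $|E|-2=d+1$; see \cite{BPSZ}. It contains $K$ as an induced subcomplex, and $B\subset E'$. This gives the bound on $f_0$ for $T(S,K)$. Each facet of $S$ is determined by its part $\sigma\in K$ and by the single element of $E\setminus(\sigma\cup\tau)$. So the bound on $f_d$ follows from \eqref{eq:stair}.

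A chain \eqref{eq:chain} is determined by the following data:
\begin{itemize}
\item the face $\{\alpha_0,\dots,\alpha_j\}$ of $K$, of some dimension $i\le j$;
\item the $i$ steps at which $\alpha$ increases, and those among them at which $\beta$ increases as well;
\item the set $\{\beta_0,\dots,\beta_j\}$, whose size is fixed by the previous item and is at most $j+1$.
\end{itemize}
There are at most $(2j)^i$ choices for the second item. If $j\le d/2$, there are at most $\binom{d+3}{j+1}\le4\binom{d+1}{j+1}$ choices for the third.
\end{proof}

The second lemma allows many vertices, provided they are arranged along a line. We say that $K$ has \emph{bandwidth at most $e$} if its vertices can be numbered $1,2,\dots$ so that adjacent vertices differ by at most $e$.

\begin{lem}\label{lem:band}
If $K$ has bandwidth at most $e$, where $\kappa<e<d$, then $M^d(K)$ has a PL triangulation with at most $C_e\sum_{i\geq 0} f_i(K)\,d^{\,i+1}$ facets. Here $C_e$ depends only on $e$.
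\end{lem}

\begin{proof}
The simplices $\{i,i+1,\dots,i+e+1\}$, for $1\le i\le f_0(K)$, form a stacked $(e+1)$-ball that contains $K$. All faces of this ball of dimension less than $e$ lie in its boundary $S_0$. So $K$ is a subcomplex of the PL $e$-sphere $S_0$, and $\sd K$ is an induced subcomplex of the barycentric subdivision $\sd S_0$. Each vertex of $\sd S_0$ lies in at most $C_e$ facets.

Let $S=\sd S_0*\partial\Delta^{d+1-e}$. This is a PL $(d+1)$-sphere, and each facet of $\sd S_0$ lies in at most $d$ of its facets. Assign to each facet of $S$ that meets $\sd K$ the largest face $\sigma\in K$ whose barycenter it contains. Such a facet has at most $\dim\sigma+1$ vertices in $\sd K$, and each $\sigma$ is assigned to at most $C_e\,d$ facets. Now apply \eqref{eq:stair} to $T(S,\sd K)$.
\end{proof}

\section{Complexes that store a large integer}

Fix $r\ge2$ and dimensions $2\le a_1<\dots<a_r$. Let $\iota_l$ be the inclusion of the $l$-th sphere into $S^{a_1}\vee\dots\vee S^{a_r}$, and consider the iterated Whitehead product
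\[
\omega=[\iota_1,[\iota_2,\dots,[\iota_{r-1},\iota_r]\dots]]\in\pi_{\kappa-1}(S^{a_1}\vee\dots\vee S^{a_r}),\qquad \kappa=a_1+\dots+a_r-r+2 .
\]
For $p\ge1$ we define the CW complex
\[
X_p=(S^{a_1}\vee\dots\vee S^{a_r})\cup_{p\omega}e^{\kappa}.
\]
Since $\kappa\ge a_r+2$, its reduced cohomology is free, with generators $x_l$ in degree $a_l$ and $z$ in degree $\kappa$. The product $\omega$ is linear in each argument. Hence the self-map of the wedge that has degree $p$ on the first sphere and is the identity on the others extends to a map
\begin{equation}\label{eq:psi}
\psi\colon X_1\to X_p\quad\text{with}\quad\psi^*x_1=p\,x_1,\qquad \psi^*x_l=x_l\ \ (l\geq 2),\qquad\psi^*z=z .
\end{equation}
For $r=2$ we have $X_1=S^{a_1}\times S^{a_2}$. So \eqref{eq:psi} shows that, with a suitable sign for $z$,
\begin{equation}\label{eq:cupX}
x_1\smile x_2=pz\quad\text{in }X_p .
\end{equation}

The aim of this section is to find several simplicial models of $X_p$ for $p=2^m$. For $a\ge2$, let $\Sigma^a$ be the $a$-sphere $\partial\Delta^2*\partial\Delta^{a-1}$.

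\begin{lem}\label{lem:telescope}
For $a\ge2$ and $m\ge1$ there is an $(a+1)$-dimensional complex $\Theta^a_m$, with two subcomplexes $\Sigma_0$ and $\Sigma_m$ isomorphic to $\Sigma^a$, such that
\begin{enumerate}
\item[\rm(i)] $\Theta^a_m$ has $O(m)$ faces, and bandwidth $O(1)$ in a numbering that starts with the vertices of $\Sigma_0$;
\item[\rm(ii)] $\Theta^a_m$ collapses onto $\Sigma_m$;
\item[\rm(iii)] the inclusion of $\Sigma_0$ into $\Theta^a_m\simeq S^a$ has degree $\pm2^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Remove an open triangle from the six-vertex projective plane. We get a M\"obius strip $P$ whose boundary is a $3$-cycle $\gamma_0$. The other three vertices span a core cycle $\gamma_1$, onto which $P$ collapses. The join $P*\partial\Delta^{a-1}$ then collapses onto $\gamma_1*\partial\Delta^{a-1}$, and the inclusion of $\gamma_0*\partial\Delta^{a-1}$ has degree $\pm2$.

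To the sphere $\gamma_1*\partial\Delta^{a-1}$, attach one end of the prism $\Sigma^a\times[0,1]$ with its staircase triangulation. Call the result a \emph{block}. Its \emph{entrance} is $\gamma_0*\partial\Delta^{a-1}$, and its \emph{exit} is the other end of the prism. The exit is an induced subcomplex disjoint from the entrance, and the block collapses onto it.

Let $\Theta^a_m$ be a chain of $m$ blocks, with each exit identified with the next entrance. Let $\Sigma_0$ be the first entrance and $\Sigma_m$ the last exit, and number the vertices block by block.
\end{proof}

The telescope has about $m$ vertices. To reduce this number we use the following result.

\begin{lem}[Newman {\cite[Lemma 3]{Newman}}]\label{lem:newman}
Let $\Theta$ be an $(a+1)$-dimensional complex with $v$ vertices and bounded vertex degrees. Then its graph has a proper coloring with $O(v^{1/(a+1)})$ colors in which no two $a$-faces receive the same set of colors. The constant depends only on $a$ and on the degree bound.
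\end{lem}

Identifying the vertices of each color changes the homotopy type. One cone repairs this.

\begin{lem}\label{lem:compress}
There is an $(a+1)$-dimensional complex $\widehat\Theta^a_m\supset\Sigma_0$, with $O(m^{1/(a+1)})$ vertices and $O(m)$ faces, and a homotopy equivalence $\Theta^a_m\to\widehat\Theta^a_m$ that is the identity on $\Sigma_0$.
\end{lem}

\begin{proof}
Write $\Theta=\Theta^a_m$. In the collapse of $\Theta$ onto $\Sigma_m$, we can remove all $(a+1)$-faces first. This leaves an $a$-dimensional complex that contains the $(a-1)$-skeleton of $\Theta$ and collapses onto $\Sigma_m$. Delete from it one open $a$-face of $\Sigma_m$, and call the result $Z$. Then $Z$ collapses onto a ball. So $Z$ is contractible, and all faces of $\Theta$ outside $Z$ have dimension $a$ or $a+1$.

Color $\Theta$ as in Lemma~\ref{lem:newman}, and then give each vertex of $\Sigma_0$ a new color of its own. The coloring defines a dimension-preserving simplicial map $c$ from $\Theta$ onto a complex $c(\Theta)$, whose vertices are the colors. This map embeds $\Sigma_0$. It is injective on $a$-faces, and therefore also on $(a+1)$-faces. Hence it maps the faces of $\Theta$ outside $Z$ bijectively onto the faces of $c(\Theta)$ outside $c(Z)$.

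With a new vertex $w$, put $\widehat\Theta=c(\Theta)\cup\big(w*c(Z)\big)$. Then $c$ induces a homeomorphism
\[
\Theta/Z\ \longrightarrow\ c(\Theta)/c(Z)=\widehat\Theta/\big(w*c(Z)\big).
\]
Both $Z$ and $w*c(Z)$ are contractible, so $c\colon\Theta\to\widehat\Theta$ is a homotopy equivalence.
\end{proof}

Let $W=\Sigma^{a_1}\vee\dots\vee\Sigma^{a_r}$, and let $Y\supset W$ be the simplicial mapping cone of a simplicial approximation of $\omega$. This is a $\kappa$-dimensional complex that does not depend on $m$. Each $\Sigma^{a_l}$ is an induced subcomplex of $Y$. By identifying $\Sigma^{a_l}$ with $\Sigma_0$, we therefore obtain $\kappa$-dimensional simplicial complexes
\[
K_l=Y\cup\Theta^{a_l}_m\qquad\text{and}\qquad\widehat K_l=Y\cup\widehat\Theta^{a_l}_m\qquad(1\le l\le r).
\]

\begin{prop}\label{prop:models}
All the complexes $K_l$ and $\widehat K_l$ are homotopy equivalent to $X_{p}$, where $p=2^m$. They have $O(m)$ faces, of which only $O(1)$ have dimension greater than $a_l+1$. Moreover, $K_l$ has bandwidth $O(1)$, and $\widehat K_l$ has $O(m^{1/(a_l+1)})$ vertices.
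\end{prop}

\begin{proof}
By Lemma~\ref{lem:compress}, we have $K_l\simeq\widehat K_l$. By Lemma~\ref{lem:telescope}, the complex $W\cup\Theta^{a_l}_m$ is homotopy equivalent to $S^{a_1}\vee\dots\vee S^{a_r}$, in such a way that the inclusion of $W$ sends $\iota_l$ to $\pm p\,\iota_l$ and fixes the other $\iota_j$. It therefore sends $\omega$ to $\pm p\,\omega$, and $K_l\simeq X_p$. The estimates follow from the two lemmas; for the bandwidth, number the vertices of $Y$ first.
\end{proof}

By Lemma~\ref{lem:unique}, for $d\geq 2\kappa+1$ all these complexes yield the same manifold. We denote it by $M^d(X_p)$.

\section{A trade-off between faces of low and high dimension}\label{sec:tradeoff}

In a triangulation of high dimension, the facets are large sets, and a small random set of vertices meets them all. We show that such a set already carries the homology in low degrees, and that it spans few faces. For a complex $L$, let $N_\kappa(L)=f_0(L)+\dots+f_\kappa(L)$.

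\begin{prop}\label{prop:sample}
Let $T$ be a triangulation of a closed orientable $d$-manifold, with $F$ facets. Let $1\le\rho\le\kappa$ and $2\kappa\le s\le d$. Then $T$ has a subcomplex $L$ such that $H_i(L;\Z)\to H_i(T;\Z)$ is an isomorphism for all $i\le\kappa$, and
\[
N_\kappa(L)\ \le\ C\,(\log F)^{\kappa+1}\left(\bar f_0(T)+\dots+\bar f_{\rho-1}(T)+\frac{\bar f_s(T)}{s^{\rho}}\right).
\]
\end{prop}

\begin{proof}
The proof has two parts: we choose $L$ at random, and then estimate its size by means of $h$-vectors. All face numbers without an argument refer to $T$.

\paragraph*{Part I.}
Let $V$ be the vertex set of $T$. Put $t=2\ln(4F^{\kappa+2})$. Form a set $R\subset V$ by including each vertex independently with probability $q=\min(1,t/d)$, and let $L$ be the subcomplex induced on $R$.

Since $F\ge d+2$, the number of faces with exactly $d-\kappa$ vertices is at most $F\binom{d+1}{\kappa+1}\le F^{\kappa+2}$. As $d-\kappa\ge d/2$, each of them is disjoint from $R$ with probability at most $e^{-t/2}$. So $R$ meets all of them with probability at least $3/4$. The expectation of $N_\kappa(L)$ is $\sum_{j\le\kappa}f_jq^{j+1}$. By Markov's inequality, we can fix a set $R$ that meets all these faces and satisfies
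\begin{equation}\label{eq:markov}
N_\kappa(L)\ \le\ 2\,t^{\kappa+1}\sum_{j=0}^{\kappa}\frac{f_j}{d^{\,j+1}} .
\end{equation}
The subcomplex $L'$ induced on $V\setminus R$ has dimension at most $d-\kappa-2$, and $L$ is a deformation retract of $|T|\setminus|L'|$. By duality,
\[
H_i(T,L;\Z)\cong H^{d-i}(L';\Z)=0\qquad\text{for }i\le\kappa+1 .
\]
This proves the statement about homology.

\paragraph*{Part II.}
The vertex links of $T$ are $(d-1)$-dimensional Cohen--Macaulay complexes, whether or not $T$ is PL. So their $h$-numbers are nonnegative \cite[Chapter II]{Stanley}. Put $\tilde h_i=\sum_{v\in V}h_i(\lk v)\ge0$. Expressing $f_{j-1}(\lk v)$ by $h$-numbers and summing over $v$, we get
\begin{equation}\label{eq:short}
(j+1)f_j=\sum_{i=0}^{j}\binom{d-i}{j-i}\tilde h_i\qquad(0\le j\le d).
\end{equation}
In particular, $f_j/d^{\,j+1}\le\sum_{i\le j}\tilde h_i/d^{\,i+1}$. In view of \eqref{eq:markov}, it suffices to bound $\tilde h_i/d^{\,i+1}$ for $i\le\kappa$.

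For $i<\rho$ we use \eqref{eq:short} with $j=i$. It gives $\tilde h_i\le(i+1)f_i$, and so $\tilde h_i/d^{\,i+1}\le C\bar f_i$.

For $\rho\le i\le\kappa$ we use \eqref{eq:short} with $j=s$. Since $s\ge2\kappa$, we have
\[
\binom{d-i}{s-i}=\binom ds\,\frac{s(s-1)\cdots(s-i+1)}{d(d-1)\cdots(d-i+1)}\ \ge\ \binom ds\Big(\frac s{2d}\Big)^i .
\]
Also, $(s+1)f_s=(d+1)\binom ds\bar f_s$. Hence $\tilde h_i\le(d+1)(2d/s)^i\bar f_s$, and so $\tilde h_i/d^{\,i+1}\le C\bar f_s/s^{\rho}$.
\end{proof}

Next we show that a complex with few faces has no large cup products. We write $\|\cdot\|$ for the maximum norm on simplicial chains and cochains. Cup products of cochains are taken with respect to a fixed order of the vertices.

\begin{lem}\label{lem:hadamard}
Let $L$ be a complex, let $N=N_\kappa(L)$, and let $D=(\kappa+1)^{N/2}$.
\begin{enumerate}
\item[\rm(i)] For $j<\kappa$, the rational $j$-cocycles of $L$ are spanned by integral cocycles of norm at most $D$. The same holds for the rational $\kappa$-cycles.
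\item[\rm(ii)] If $w$ is a rational coboundary of degree at most $\kappa$, then $w=\delta u$ for some $u$ with $\|u\|\le ND\|w\|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j<\kappa$, the matrix of $\delta\colon C^j\to C^{j+1}$ has at most $N$ rows and at most $N$ columns. Its entries are $0$ and $\pm1$, with at most $\kappa+1$ nonzero entries in each row. By Hadamard's inequality, all its minors have absolute value at most $D$. By Cramer's rule, the kernels of this matrix and of its transpose are spanned by vectors whose entries are zero or, up to sign, minors. This gives (i).

For (ii), solve the system using an invertible square submatrix of maximal size. Its determinant is a nonzero integer, so the entries of its inverse have absolute value at most $D$.
\end{proof}

\begin{thm}\label{thm:cup}
Let $k\ge3$ and $d\ge2k+5$. Let $M$ be a closed orientable $d$-manifold such that $H^2(M;\Z)$, $H^k(M;\Z)$ and $H^{k+2}(M;\Z)$ are infinite cyclic. Suppose that their generators $x,y,z$ satisfy $x\smile y=pz$ with $p\ge1$. Then every triangulation of $M$ with $n$ vertices and $F$ facets satisfies
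\[
\log p\ \le\ C\,(\log F)^{k+3}\left(\Big(\frac nd\Big)^{\rho}+\frac{F}{d^{\rho}}\right)\qquad\text{for all }1\le\rho\le k+2 .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:sample} with $\kappa=k+2$ and $s=d$. We have $\bar f_d=F$, and $\bar f_i\le C(n/d)^{i+1}\le C(n/d)^\rho$ for $i<\rho$. So it is enough to prove that $\log p\le CN$, where $N=N_\kappa(L)$.

By the universal coefficient theorem, $L$ and $M$ have the same integral cohomology in degrees at most $\kappa$. By Lemma~\ref{lem:hadamard}(i), there are integral cocycles $u,u'$ on $L$, of norm at most $D$, that represent $\alpha x$ and $\alpha' y$ for some nonzero integers $\alpha,\alpha'$. There is also an integral $\kappa$-cycle $c$ of norm at most $D$ with $\langle z,c\rangle\ne0$. Therefore
\[
p\ \le\ |\alpha\alpha'p\,\langle z,c\rangle|\ =\ |\langle u\smile u',c\rangle|\ \le\ ND^3 .\qedhere
\]
\end{proof}

\section{Manifolds with no strongly minimal triangulation}

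We now take $r=2$ and $(a_1,a_2)=(2,k)$, so that $\kappa=k+2$.

\begin{thm}\label{thm:two}
Fix $k\ge8$. For every sufficiently large $d$, the closed, simply connected PL manifold $M=M^d(X_p)$ with $p=2^{d^k}$ has the following properties.
\begin{enumerate}
\item[\rm(i)] It has a PL triangulation with at most $d^2$ vertices.
\item[\rm(ii)] It has a PL triangulation with at most $d^{\,k+5}$ facets.
\item[\rm(iii)] Every triangulation with at most $d^2$ vertices has more than $d^{\,2k-2}$ facets.
\item[\rm(iv)] Every triangulation with at most $d^{\,k+5}$ facets has more than $d^{\,k/6}$ vertices.
\end{enumerate}
In particular, no triangulation of $M$ minimizes both the number of vertices and the number of facets.
\end{thm}

\begin{proof}
Let $m=d^k$.

(i) We double the $k$-sphere. By Proposition~\ref{prop:models}, the complex $\widehat K_2$ has $O(d^{\,k/(k+1)})$ vertices. For large $d$, Lemma~\ref{lem:bier} applies and gives a triangulation with $O(d^{\,1+k/(k+1)})$ vertices.

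(ii) We double the $2$-sphere. The complex $K_1$ has bounded bandwidth. It has $O(m)$ faces of dimension at most $3$, and $O(1)$ further faces of dimension at most $k+2$. Lemma~\ref{lem:band} gives a triangulation with $O(md^4+d^{\,k+3})=O(d^{\,k+4})$ facets.

For the remaining parts, note that $M$ satisfies the hypotheses of Theorem~\ref{thm:cup}, by Lemma~\ref{lem:unique} and \eqref{eq:cupX}.

(iii) Suppose that $n\le d^2$ and $F\le d^{\,2k-2}$. Theorem~\ref{thm:cup} with $\rho=k-1$ yields
\[
d^{\,k}\le C(\log d)^{k+3}\,d^{\,k-1},
\]
which is false for large $d$.

(iv) Suppose that $F\le d^{\,k+5}$ and $n\le d^{\,k/6}$. Theorem~\ref{thm:cup} with $\rho=6$ yields the same false inequality.

The last statement follows from (i)--(iii), because $2k-2>k+5$.
\end{proof}

By (i) and (ii) we have $n^*(M)\le d^2$ and $F^*(M)\le d^{\,k+5}$. So Main Theorem 1 follows from (iii) and (iv), on choosing $k\ge\max(8,12/\varepsilon)$.

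\begin{rem}\rm
By Lemma~\ref{lem:bier}, the triangulation in (i) has $O(d^{\,2k+2})$ facets. Hence the bound in (iii) is sharp up to a factor $O(d^4)$.
\end{rem}

\section{Manifolds with many minimal face vectors}

In this section we let $r\ge3$ and $a_l=2r+2l$ for $1\le l\le r$. The cup products of positive-dimensional classes of $X_p$ now vanish, and $p$ is detected by a Massey product instead.

We recall the definition \cite{Kraines,May}, with rational coefficients. A \emph{defining system} for classes $\xi_1,\dots,\xi_r$ of degrees $a_1,\dots,a_r$ consists of cochains $u_{ij}$, for $1\le i\le j\le r$ and $(i,j)\ne(1,r)$. The cochain $u_{ij}$ has degree $q_{ij}=a_i+\dots+a_j-(j-i)$. Each $u_{ii}$ is a cocycle that represents $\xi_i$, and for $i<j$ one requires
\begin{equation}\label{eq:massey}
\delta u_{ij}=w_{ij}:=\sum_{l=i}^{j-1}\pm\,u_{il}\smile u_{l+1,j},
\end{equation}
with the standard signs. Then $w_{1r}$ is a cocycle of degree $\kappa$.

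Suppose that the cohomology vanishes in degrees $q_{ij}$ and $q_{ij}+1$ for all $i<j$ with $(i,j)\ne(1,r)$. Then the equations \eqref{eq:massey} can be solved one after another, in order of increasing $j-i$, whatever choices were made before. The class of $w_{1r}$ does not depend on these choices \cite[Section 2]{May}. It is denoted by $\langle\xi_1,\dots,\xi_r\rangle$. It is natural, and homogeneous in each argument.

In our case, all the degrees $q_{ij}$ and $q_{ij}+1$ in question are at least $a_1+a_2-1>a_r$ and less than $\kappa$. So the vanishing condition holds for $X_p$.

The next lemma is an instance of the classical duality between Massey products and Whitehead products; for $r=3$ see \cite{UM}. We include the argument.

\begin{lem}\label{lem:nonzero}
There is a rational number $\lambda\ne0$, independent of $p$, such that $\langle x_1,\dots,x_r\rangle=\lambda p\,z$ in $X_p$.
\end{lem}

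\begin{proof}
Define $\lambda$ by $\langle x_1,\dots,x_r\rangle=\lambda z$ in $X_1$. The formula for $X_p$ then follows from \eqref{eq:psi} by naturality.

Suppose that $\lambda=0$. Then a defining system on $X_1$ can be completed by a cochain $u_{1r}$ with $\delta u_{1r}=w_{1r}$. By \eqref{eq:massey}, the sum
\[
b=\sum\pm\,[\,u_{1,j_1}\,|\,u_{j_1+1,j_2}\,|\cdots|\,u_{j_{g}+1,r}\,],
\]
taken over all partitions of $\{1,\dots,r\}$ into intervals, is a cocycle in the bar construction on $C^*(X_1;\Q)$. The cohomology of the bar construction is $H^*(\Omega X_1;\Q)$, and deconcatenation of words is dual to the Pontryagin product \cite{Adams}.

Let $v_l\in H_{a_l-1}(\Omega X_1;\Q)$ be the Hurewicz image of the adjoint of $\iota_l$. The only term of $b$ that can be cut into $r$ nonempty words is $\pm[u_{11}|\cdots|u_{rr}]$. Hence, for a permutation $\pi$, the value of $b$ on the product $v_{\pi(1)}\cdots v_{\pi(r)}$ is $\pm1$ if $\pi$ is the identity, and $0$ otherwise. The expansion of the graded commutator $[v_1,[v_2,\dots,[v_{r-1},v_r]\dots]]$ contains the word $v_1\cdots v_r$ exactly once. So this commutator is nonzero.

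By Samelson's theorem \cite{Samelson}, however, the commutator is up to sign the Hurewicz image of the adjoint of $\omega$. Since $\omega$ is null-homotopic in $X_1$, we have a contradiction.
\end{proof}

\begin{lem}\label{lem:masseybound}
Let $p=2^m$. Let $L$ be a complex with a map $L\to X_p$ that induces isomorphisms in integral homology in degrees at most $\kappa$. Then $m\le C\,N_\kappa(L)$.
\end{lem}

\begin{proof}
Let $N=N_\kappa(L)\geq 1$. The map identifies the cohomology of $L$ with that of $X_p$ in degrees at most $\kappa$. So the vanishing condition and the formula of Lemma~\ref{lem:nonzero} hold in $L$.

By Lemma~\ref{lem:hadamard}(i), we can choose integral cocycles $u_{ll}$ of norm at most $D$ that represent $\alpha_lx_l$, for some nonzero integers $\alpha_l$. We then solve the equations \eqref{eq:massey} in turn, using Lemma~\ref{lem:hadamard}(ii). We have $\|u\smile u'\|\le\|u\|\,\|u'\|$, and the number of equations depends only on $r$. Hence $\|w_{1r}\|\le e^{CN}$.

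Finally, take an integral $\kappa$-cycle $c$ of norm at most $D$ with $\langle z,c\rangle\ne0$. Then
\[
|\lambda|\,2^m\ \le\ |\alpha_1\cdots\alpha_r\,\lambda p\,\langle z,c\rangle|\ =\ |\langle w_{1r},c\rangle|\ \le\ N D\,e^{CN}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:many}
Fix $r\ge3$. For every sufficiently large $d$, the closed, simply connected PL manifold $M=M^d(X_p)$ with $p=2^d$ has at least $r$ minimal face vectors.
\end{thm}

\begin{proof}
Let $m=d$ and $s=\lfloor d^{1/\kappa}\rfloor$. For large $d$ we have $2\kappa\le s\le d/2$, and each $\widehat K_l$ has at most $d+3$ vertices. Let $T_l$ be the triangulation of $M$ that Lemma~\ref{lem:bier} produces from $\widehat K_l$. By that lemma and Proposition~\ref{prop:models},
\begin{align}
f_d(T_l)&\le C\,d^{\,\kappa+2},\label{eq:A}\\
\bar f_s(T_l)&\le C\,(d\,s^{a_l+1}+s^\kappa)\le C\,d\,s^{a_l+1},\label{eq:B}\\
\bar f_i(T_l)&\le C\,f_0(\widehat K_l)^{i+1}\le C\,d^{\,a_l/(a_l+1)}\le C\,d^{\,1-1/\kappa}\qquad\text{for }i<a_l .\label{eq:C}
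\end{align}

We claim that for $l<l'$, no triangulation $T$ of $M$ satisfies both $f(T)\le f(T_l)$ and $f(T)\le f(T_{l'})$. Suppose that $T$ does, and apply Proposition~\ref{prop:sample} to it with $\rho=a_l+2\le a_{l'}$. We use \eqref{eq:A} and \eqref{eq:B} for $T_l$, and \eqref{eq:C} for $T_{l'}$. This gives a subcomplex $L$ with
\[
N_\kappa(L)\ \le\ C(\log d)^{\kappa+1}\Big(d^{\,1-1/\kappa}+\frac ds\Big)\ \le\ C(\log d)^{\kappa+1}\,d^{\,1-1/\kappa}.
\]
By Lemma~\ref{lem:unique}, the composite $L\to M\to X_p$ satisfies the hypothesis of Lemma~\ref{lem:masseybound}. Hence $d\le C\,N_\kappa(L)$. For large $d$ this is a contradiction, and the claim follows.

Each $f(T_l)$ lies above some minimal face vector of $M$. By the claim, these $r$ minimal face vectors are pairwise distinct.
\end{proof}

Proposition~\ref{prop:sample} gains powers of $d$ and loses powers of $\log F$, so our method is confined to high dimensions. We leave the following open.

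\begin{prob}
What is the least dimension of a closed manifold that has no strongly minimal triangulation? In particular, is there such a $3$-manifold? In a fixed dimension, can a vertex-minimal triangulation be forced to have an arbitrarily large multiple of the minimal number of facets?
\end{prob}

\end{document}
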